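\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\R}{\mathrm R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}

\title{Sharp asymptotics for colouring random Hasse diagrams and box-Delaunay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

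\begin{document}

\begin{abstract}
Let $G$ be the Hasse diagram or the box-Delaunay graph of $n$ independent uniform points in $[0,1]^d$, where $d\ge2$ is fixed, and let $D=\Theta((\log n)^{d-1})$ be its expected average degree. We prove that, with high probability, $G$ has chromatic number $(1+o(1))D/(2\log D)$ and independence number $(2+o(1))n\log D/D$, just like an Erd\H os--R\'enyi graph of the same density. For $d\ge3$ even the orders of magnitude were open, and the result proves a conjecture of Jin, Kwan and Lichev. The leading constants are new in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two graphs defined by empty boxes. For $x,y\in\mathbb R^d$, let $\R[x,y]$ be the open axis-parallel box with opposite corners $x$ and $y$.

\begin{definition*}
Let $P\subseteq\mathbb R^d$ be a finite set in which no two points share a coordinate. The \emph{box-Delaunay graph} of $P$ joins $x,y\in P$ if $\R[x,y]\cap P=\emptyset$. The \emph{Hasse diagram} of $P$ keeps only those edges whose ends are comparable in the coordinatewise order.
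\end{definition*}

K\v r\'i\v z and Ne\v set\v ril~\cite{KN} showed that these graphs can have arbitrarily large chromatic number already in the plane. The planar extremal problem has advanced considerably this year: by work of Tomon~\cite{Tom26} and Keller~\cite{Kel}, the largest chromatic number on $n$ points lies between $\exp(\Omega(\sqrt{\log n}))$ and $\exp(O(\log n/\log\log n))$.

Our subject is the typical behaviour. Chen, Pach, Szegedy and Tardos~\cite{CPST} proved that for $n$ random points in the square the independence number is $n/(\log n)^{1+o(1)}$ with high probability (whp). Tomon~\cite{Tom24} studied higher dimensions using a different random construction. The best previous bounds for uniform points are due to Jin, Kwan and Lichev~\cite{JKL}.

\begin{theorem*}[\cite{JKL}]
Fix $d\ge2$, and let $G$ be the Hasse diagram or the box-Delaunay graph of $n$ independent uniform points in $[0,1]^d$. If $d=2$, then whp both $\chi(G)$ and $n/\alpha(G)$ are $\Theta(\log n/\log\log n)$. If $d\ge3$, then whp
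\[
\Omega\left(\frac{(\log n)^{d-1}}{(\log\log n)^{2d-2}}\right)\le\frac n{\alpha(G)}\le\chi(G)\le O\left(\frac{(\log n)^{d-1}}{\log\log n}\right).
\]
\end{theorem*}

They sketched how to lower the exponent $2d-2$ to $d-1$, and conjectured that the true exponent is $1$. We prove this conjecture and also find the leading constants. Put $\kappa=2$ for Hasse diagrams and $\kappa=2^d$ for box-Delaunay graphs. The expected average degree of $G$ is asymptotic to
\[
D=\frac{\kappa(\log n)^{d-1}}{(d-1)!}.
\]

\begin{theorem}\label{thm:main}
Fix $d\ge2$, and let $G$ be the Hasse diagram or the box-Delaunay graph of $n$ independent uniform points in $[0,1]^d$. Then whp
\[
\chi(G)=(1+o(1))\frac{D}{2\log D},\qquad \alpha(G)=(1+o(1))\frac{2n\log D}{D}.
\]
That is, both $\chi(G)$ and $n/\alpha(G)$ are whp asymptotic to
\[
\frac{\kappa}{2(d-1)\,(d-1)!}\cdot\frac{(\log n)^{d-1}}{\log\log n}.
\]
\end{theorem}

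For example, the Hasse diagram of a random permutation has chromatic number $(1+o(1))\log n/\log\log n$, and the planar box-Delaunay graph needs twice as many colours. The formulas are those found by Frieze~\cite{Fri} and \L uczak~\cite{Luc} for $G(n,D/n)$. In particular, a random Hasse diagram has independent sets twice as large as Shearer's bound~\cite{She} for triangle-free graphs guarantees.

\subsection{Further directions}
We have not tried to quantify the error terms, and we do not know whether the agreement with $G(n,D/n)$ extends to second order. The case of growing $d$, raised in~\cite{JKL}, remains open. Our proof also gives no efficient way to find a nearly optimal colouring.

\subsection*{Notation}
Logarithms without a base are natural. Implied constants may depend on $d$ and on a fixed small $\eps>0$, except that in $O(\eps)$ they depend only on $d$. We abbreviate ``with probability $1-n^{-\omega(1)}$'' to \emph{wvhp}. Throughout,
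\[
I=[0,1]^d,\quad L=\lfloor\log_2n\rfloor,\quad\lambda=\log L,\quad w=\lfloor\sqrt L\rfloor,\quad p=\frac Dn,\quad\chi_0=\frac D{2\log D}.
\]
Thus $D=\Theta(L^{d-1})$ and $\log D=\Theta(\lambda)$. For a function $g$ on $I$ we write $g(A)=\int_Ag$.

A \emph{shape} is a vector $a\in\mathbb Z_{\ge0}^d$. We write $|a|=\sum_ia_i$, use $\wedge,\vee$ for coordinatewise minima and maxima, and let $\one$ and $e_i$ be the all-ones and unit vectors. A \emph{dyadic box of shape $a$} is a product of dyadic subintervals of $[0,1]$ of lengths $2^{-a_1},\dots,2^{-a_d}$. The operator $T_a$ averages a function over each such box, so $T_aT_b=T_{a\wedge b}$. Let $\mc B$ be the set of shapes $b$ with $|b|=L-dw$. Dyadic boxes of these shapes are \emph{coarse}, and $\avg_b$ denotes the average over $b\in\mc B$.

The \emph{type} of a pair $x,y\in I$ is the shape $a=a(x,y)$ with $2^{-a_i-1}<|x_i-y_i|\le2^{-a_i}$ for all $i$. Let
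\[
B_a(x)=\{y\in I:|x_i-y_i|\le2^{-a_i}\text{ for all }i\},\qquad\Lambda(x)=\{y\in I:\vol\R[x,y]\le L^2/n\}.
\]
If $|a(x,y)|\ge m$, then $y\in B_a(x)$ for some $a$ with $|a|=m$. In particular $\vol\Lambda(x)\le L^{O(1)}/n$.

\section{Proof outline}\label{sec:outline}

Since $\alpha(G)\chi(G)\ge n$, it is enough to show that for every small fixed $\eps>0$, whp
\begin{align}
\alpha(G)&\le(2+\eps)n\log D/D,\label{eq:alpha}\\
\chi(G)&\le(1+O(\eps))\chi_0.\label{eq:chi}
\end{align}

From~\cite{JKL} we take the idea of freezing most of the points and using only the randomness of the others. Call a pair of points \emph{admissible} if it is comparable (for Hasse diagrams) or in all cases (for box-Delaunay graphs). A finite \emph{environment} $U\subseteq I$ defines a graph $\Gamma_U$ on the whole cube: $x$ and $y$ are adjacent if they are admissible, $y\in\Lambda(x)$ and $\R[x,y]\cap U=\emptyset$.

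\subsection{The upper bound on the independence number}
The proofs in~\cite{CPST,JKL} expose coordinates digit by digit. We use relative entropy instead. A density on $I$ whose relative entropy is polynomial in $\lambda$ cannot oscillate at many of the $L$ binary scales of any coordinate. So for most shapes it is nearly constant on most coarse boxes, and it gives the edges of $\Gamma_U$ mass at least $(1-o(1))p$. Conditioning on one point after another, in the spirit of Kozma and Samotij~\cite{KS}, we deduce that $k$ uniform points form an independent set with probability at most $\exp(-(1-o(1))pk^2/2)$. A union bound gives \eqref{eq:alpha} in Section~\ref{sec:alpha}. This short argument already settles the conjecture from~\cite{JKL}.

\subsection{The upper bound on the chromatic number}
There are three steps.

In Section~\ref{sec:almost} we colour all but $o(n)$ points. We plant $D^{1-\eps}$ independent sets of nearly optimal size (compare~\cite{ACO}), and show that their union has relative entropy $o(\log D)$ per point once the colours are forgotten. It follows that a superposition of about $D^\eps$ such unions almost coincides with a uniform sample.

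In $G(n,D/n)$ every sufficiently small set is sparse, so a small remainder is cheap to colour. Here this is false: the points in a subcube of volume $n^{-1/2}$ still have average degree $\Omega(D)$. We therefore need the remainder to be small inside every reasonably large box. In Section~\ref{sec:boost} we use translation symmetry and the minimax theorem to reduce the problematic fraction to $\exp(-\lambda^{20})$. In Section~\ref{sec:all} we repeatedly recolour the maximal boxes in which the remainder is too dense.

\section{Probabilistic preliminaries}

\subsection{Poisson processes and concentration}
We use the Mecke formula for Poisson processes (see~\cite{LP}) to compute expected numbers of tuples of points. A Poisson process of intensity $n$ on $I$ has exactly $n$ points with probability $\Theta(n^{-1/2})$. So any property it has with probability $1-O(1/n)$ holds whp for $n$ uniform points. In statements about Poisson processes, $n$ may be any large real number.

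By a union bound over dyadic boxes, wvhp such a process meets every open box in $I$ of volume at least $L^2/n$. Also, with probability $1-O(1/n)$ the types of all pairs of its points have entries at most $3L$. When both events hold, every edge $xy$ satisfies $y\in\Lambda(x)$ and has an \emph{edge type}, meaning a shape $a$ with entries at most $3L$ and $2^{-|a|}\le2^dL^2/n$. There are $L^{O(1)}$ edge types.

Besides the Chernoff, Hoeffding, Azuma and bounded differences inequalities, we use Freedman's inequality~\cite{Fre}. It says that a martingale started at $0$, with increments at most $\beta$ in absolute value and total conditional variance at most $v$, ever exceeds $u$ with probability at most $\exp(-u^2/(2v+2\beta u))$. We also need the following.

\begin{theorem}[{Chatterjee~\cite[Proposition~1.1]{Cha}}]\label{thm:perm}
Let $X=\sum_{i=1}^qm_{i,\psi(i)}$, where all $m_{i,j}\in[0,1]$ and $\psi$ is a uniformly random permutation. Then $\Pr[|X-\E X|\ge u]\le2\exp(-u^2/(4\E X+2u))$.
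\end{theorem}

\subsection{Entropy}
For a distribution or random variable on a product of cubes and finite sets, $\KL(\cdot)$ is its relative entropy with respect to the uniform distribution. Shannon entropy is denoted by $\Ent$. We use the chain rule, convexity, data processing, and the inequalities of Pinsker and Fano; see~\cite{CT}.

\subsection{Colouring subgraphs of small degree}
Extending work of Alon, Krivelevich and Sudakov~\cite{AKS}, Vu~\cite{Vu} proved that a graph of maximum degree at most $\Delta$ in which each vertex lies in at most $\Delta^2/f$ triangles, where $2\le f\le\Delta^2$, has list chromatic number $O(\Delta/\log f)$. By~\cite[Lemma~2.5]{JKL}, whp each vertex of the box-Delaunay graph of $n$ uniform points lies in at most $L^{2d-3+o(1)}$ triangles. Taking $f=\sqrt L$ gives the following.

\begin{lemma}\label{lem:list}
There is $K=K(d)$ such that for each fixed $\delta>0$, whp every subgraph of the graph $G$ in Theorem~\ref{thm:main} with maximum degree at most $\delta D$ has list chromatic number at most $K\delta\chi_0$.
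\end{lemma}

\section{The local statistics}

\subsection{The environment}
Let $s=\lfloor\log_2\lambda\rfloor$. For $b\in\mc B$ put $\mc A_b=\{b+w\one+je_1:|j|\le s\}$. These sets of types are pairwise disjoint. The \emph{cells} of a coarse box $Q$ of shape $b$ are its dyadic subboxes of shape $b+2w\one$. Let $\mc P_U(Q)$ be the set of ordered pairs $(C,C')$ of cells of $Q$ such that every pair in $C\times C'$ is an edge of $\Gamma_U$ with type in $\mc A_b$.

\begin{lemma}\label{lem:rich}
There is $\delta_n\to0$ such that a Poisson process $U$ of intensity $n$ wvhp satisfies
\begin{equation}\label{eq:rich}
\sum_{(C,C')\in\mc P_U(Q)}\vol C\vol C'\ge(1-\delta_n)\frac{p\vol Q}{|\mc B|}\qquad\text{for every coarse box }Q.
\end{equation}
\end{lemma}

We call $U$ \emph{rich} if \eqref{eq:rich} holds. Every subset of a rich set is rich.

\begin{proof}
Split $Q$ into dyadic blocks of shape $b+\lfloor w/2\rfloor\one$. For a block $Q_0$, let $X$ be the contribution to \eqref{eq:rich} of pairs of cells inside $Q_0$. These variables are independent for different blocks, and $X=O(\lambda\vol Q_0/n)$.

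Consider admissible pairs $(x,y)$ with $x\in Q_0$ and type in $\mc A_b$. Outside a set of such pairs of measure $o(\vol Q_0/n)$, we have $y\in Q_0$, and all pairs from the cells of $x$ and $y$ are admissible and have the same type. The bounding box of these two cells has volume $\vol\R[x,y]+o(1/n)$. If it misses $U$, then the two cells form a pair in $\mc P_U(Q)$. Hence
\[
\E X\ge\kappa\vol Q_0\left(\int e^{-nu_1\cdots u_d}\,du-o(1/n)\right),
\]
where $u$ ranges over positive vectors with $a(0,u)\in\mc A_b$. As $s\to\infty$, integrating over $u_1$ gives $(1-o(1))/(nu_2\cdots u_d)$. Each other variable ranges over an interval $(z,2z]$, so the integral is $(1-o(1))(\log2)^{d-1}/n$. Since $|\mc B|\sim L^{d-1}/(d-1)!$, we get $\E X\ge(1-o(1))p\vol Q_0/|\mc B|$. There are at least $2^{w-1}$ blocks, so Hoeffding's inequality and a union bound over $Q$ finish the proof.
\end{proof}

\begin{lemma}\label{lem:typical}
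Let $m=L-\lfloor3\log_2\lambda\rfloor$. Whp a Poisson process $U$ of intensity $n$ is rich and has the following properties.
\begin{enumerate}
\item[(i)] The ordered adjacent pairs of $\Gamma_U$ have measure $(1+o(1))p$.
\item[(ii)] The set $I_0$ of points all of whose edges in $\Gamma_U$ have types with $|a|\ge m$ has volume $1-o(1)$.
\end{enumerate}
\end{lemma}

We fix suitable error terms here, and call such $U$ \emph{typical}.

\begin{proof}
The expected measure in (i) is at most
\[
\kappa\int_Ie^{-nu_1\cdots u_d}\,du=\kappa\int_0^1e^{-nv}\frac{(\log(1/v))^{d-1}}{(d-1)!}\,dv=(1+o(1))p.
\]
For rich $U$ the measure is at least $(1-\delta_n)p$, so (i) follows from Markov's inequality applied to the excess. If $y\notin I_0$, then $U$ misses one of the $O(L^{d-1})$ boxes in $I$ that have a corner at $y$, side lengths that are powers of two, and volume $2^{-m-d}$. This has probability $O(L^{d-1})e^{-\Omega(\lambda^3)}=o(1)$, which gives (ii).
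\end{proof}

\subsection{Degrees}
In this subsection, neighbours are taken in the box-Delaunay graph, which contains the Hasse diagram. The next proof uses the empty-box observation from~\cite[Section~4.2]{JKL}.

\begin{lemma}\label{lem:degree}
There are $c,C>0$ depending only on $d$ with the following property. Let $P$ be a Poisson process of intensity between $n$ and $2n$, let $x\in I$, and let $\mc A$ be a set of shapes. For $u\ge0$, the probability that in $P\cup\{x\}$ the point $x$ has more than $C\sum_{a\in\mc A}2^{-||a|-L|}+u$ neighbours $y$ with $a(x,y)\in\mc A$ is at most $e^{-cu}$.
\end{lemma}

\begin{proof}
Extend $P$ to $\mathbb R^d$. It suffices to treat one orthant at $x$. Let $R_a$ be the set of $y$ in that orthant with $a(x,y)=a$. If $R_a$ contains a neighbour of $x$, then $R_{a+\one}$ is empty. So we may bound the sum of the variables $X_a=|P\cap R_a|\cdot1[P\cap R_{a+\one}=\emptyset]$. Let $z=\E|P\cap R_a|=\Theta(2^{L-|a|})$ and $e^\theta=1+2^{-d-1}$. Then
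\[
\E e^{\theta X_a}=1+e^{-z/2^d}\big(e^{z/2^{d+1}}-1\big)\le1+ze^{-z/2^{d+1}}\le\exp\big(O(2^{-||a|-L|})\big).
\]
The $X_a$ with $a_1$ of a given parity are independent. Apply the exponential Markov inequality to each parity class.
\end{proof}

Let $t=2\lfloor L/\lambda^3\rfloor$. A \emph{window} is a set of shapes $\{a:j\le a_i<j+t\}$, where $1\le i\le d$ and $0\le j\le3L$ are integers. By Lemma~\ref{lem:degree} there is a constant $C_0$ such that, for each fixed $x$,
\begin{equation}\label{eq:window}
\Pr\big[x\text{ has more than }(C_0-1)tL^{d-2}\text{ neighbours with types in some window}\big]\le\tfrac12e^{-tL^{d-2}}.
\end{equation}
Put $\Delta=C_0tL^{d-2}=O(D/\lambda^3)$. A point is \emph{regular} if it has at most $\Delta$ neighbours with types in each window. If all edges have edge types, then regular points have degree $O(D)$.

\begin{lemma}\label{lem:irregular}
Let $P$ be a Poisson process of intensity $n$. With probability $1-O(1/n)$, no point has more than $\eps D$ irregular neighbours.
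\end{lemma}

\begin{proof}
For $d\ge3$, wvhp all points are regular by \eqref{eq:window}. So let $d=2$, and put $r=\lceil\lambda^4\rceil$. We may assume that every edge $xy$ has an edge type and satisfies $y\in\Lambda(x)$.

Extend $P$ to the plane, and list the neighbours of a point $x$ in one quadrant, at horizontal distance at most $1$, in order of vertical distance. Each horizontal distance is uniform between $0$ and the previous one, so their negative logarithms form a Poisson process of rate $1$. Hence the number of neighbours with $a_1$ in a given union of $r$ intervals of length $20w$ is dominated by a Poisson variable of mean $L^{1/2+o(1)}$. It exceeds $\eps D/2$ with probability $e^{-\Omega(L\lambda)}$, so wvhp this happens for no $x\in P$ and no such union. Similarly, wvhp no $x$ has $\eps D/4$ points $y$ with $|a(x,y)|>L+w$.

Suppose that $x$ has more than $\eps D$ irregular neighbours. We can then greedily choose $r$ of them, $y_1,\dots,y_r$, whose types relative to $x$ satisfy $||a|-L|\le w$ and have first entries at least $10w$ apart. If $a,a'$ are two of these types and $a_1'\ge a_1+10w$, then $a_2'\le a_2-8w$. So the horizontal and vertical distances $u,v$ between the corresponding points $y,y'$ satisfy
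\begin{equation}\label{eq:far}
uv\ge2^{-a_1-a_2'-4}\ge2^{6w}/n.
\end{equation}

Now fix any positions $x,y_1,\dots,y_r$ such that all pairs of the $y_j$ satisfy $uv\ge2^{6w}/n$, and add them to $P$. We bound the probability that every $y_j$ has more than $C_0t$ neighbours in $\Lambda(y_j)$ with types in one window. A point of $\Lambda(y)\cap\Lambda(y')$ is at horizontal distance at least $u/2$ from one of $y,y'$, say $y$. It is then within vertical distance $2L^2/(nu)\le v/2$ of $y$, and hence within horizontal distance $2L^2/(nv)$ of $y'$. Thus $\vol(\Lambda(y)\cap\Lambda(y'))=O(L^4/(n^2uv))$, and the union $Z$ of all these overlaps has volume at most $2^{-5w}/n$.

We have $\Pr[|P\cap Z|\ge t/2]\le e^{-rt}$. If $|P\cap Z|<t/2$, then every $y_j$ must have more than $(C_0-1)t$ neighbours in one window in the point set $\{y_j\}\cup(P\cap\Lambda(y_j)\setminus Z)$. These $r$ events are independent. Each has probability at most $e^{-t}$ by \eqref{eq:window}, because $\Pr[P\cap Z=\emptyset]\ge1/2$ and because points outside $\Lambda(y_j)$ cannot block an edge from $y_j$ into $\Lambda(y_j)$. By \eqref{eq:far}, and since $y_j\in\Lambda(x)$, the expected number of tuples as in the previous paragraph is at most $nL^{O(r)}\cdot2e^{-rt}=n^{-\omega(1)}$.
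\end{proof}

\section{A sharp upper bound on the independence number}\label{sec:alpha}

In this section we prove \eqref{eq:alpha}. The three lemmas will also be used for \eqref{eq:chi}.

\begin{lemma}\label{lem:smooth}
Every probability density $f$ on $I$ satisfies
\[
\avg_b\|T_{b+2w\one}f-T_bf\|_1=O\big(L^{-1/4}\KL(f)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $F^i_r$ average only the $i$-th variable, over dyadic intervals of length $2^{-r}$. These operators are commuting contractions in the $1$-norm, and $T_b=\prod_iF^i_{b_i}$. Therefore
\[
\|T_{b+2w\one}f-T_bf\|_1\le\sum_{i=1}^d\|F^i_{b_i+2w}f-F^i_{b_i}f\|_1.
\]
The relative entropy of $F^i_{r+2w}f$ with respect to $F^i_rf$ is $\KL(F^i_{r+2w}f)-\KL(F^i_rf)$. By Pinsker's inequality and telescoping,
\[
\sum_{r\ge0}\|F^i_{r+2w}f-F^i_rf\|_1^2\le4w\KL(f).
\]
For uniform $b\in\mc B$, the entry $b_i$ takes each value with probability $O(1/L)$. Now apply the Cauchy--Schwarz inequality.
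\end{proof}

Let $\Sigma$ be a finite set of labels with a symmetric relation $\sim$. Given $U$, two labelled points $(y,\ell),(y',\ell')\in I\times\Sigma$ \emph{conflict} if $\ell\sim\ell'$ and $yy'$ is an edge of $\Gamma_U$. For a distribution $f$ on $I\times\Sigma$, let $c(f)$ be the probability that two independent samples conflict. For a measure $g$ on $I\times\Sigma$ and $b\in\mc B$, let
\[
\Phi_b(g)=2^{|b|}\sum_{Q\text{ of shape }b}\ \sum_{\ell\sim\ell'}g(Q,\ell)g(Q,\ell').
\]

\begin{lemma}\label{lem:density}
Let $U$ be rich. For every distribution $f$ on $I\times\Sigma$ with $\KL(f)<\infty$ there are measures $f^b\le f$, for $b\in\mc B$, such that
\[
\avg_b\|f-f^b\|_1=O\big(L^{-1/8}\KL(f)^{1/2}\big)\qquad\text{and}\qquad c(f)\ge(1-o(1))\,p\avg_b\Phi_b(f^b).
\]
The error terms do not depend on $U$, $\Sigma$ or $f$.
\end{lemma}

\begin{proof}
For a cell $C$ of a coarse box $Q$, write $f(C,\ell)=u_\ell(C)f(Q,\ell)\vol C/\vol Q$, with $u_\ell(C)=1$ if $f(Q,\ell)=0$. Call $(Q,\ell)$ \emph{flat} if the average of $|u_\ell(C)-1|$ over the cells of $Q$ is at most $L^{-1/10}$. Let $f^b$ be the restriction of $f$ to the flat pairs $(Q,\ell)$ with $Q$ of shape $b$. If $f_\ell$ is the conditional density of the point given the label $\ell$, then
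\[
\|f-f^b\|_1\le L^{1/10}\sum_\ell f(I,\ell)\,\|T_{b+2w\one}f_\ell-T_bf_\ell\|_1.
\]
As $\sum_\ell f(I,\ell)\KL(f_\ell)\le\KL(f)$, the first assertion follows from Lemma~\ref{lem:smooth} and concavity.

The partners of any cell in $\mc P_U(Q)$ have total volume $O(\lambda/n)=O(\lambda p/|\mc B|)$. Also $uu'\ge1-|u-1|-|u'-1|$ for $u,u'\ge0$. So if $(Q,\ell)$ and $(Q,\ell')$ are flat, then \eqref{eq:rich} gives
\[
\sum_{(C,C')\in\mc P_U(Q)}f(C,\ell)f(C',\ell')\ge\big(1-\delta_n-O(\lambda L^{-1/10})\big)\frac p{|\mc B|}\cdot\frac{f(Q,\ell)f(Q,\ell')}{\vol Q}.
\]
Sum this over all $b$, $Q$ and $\ell\sim\ell'$. No conflict is counted twice, because the sets $\mc A_b$ are disjoint.
\end{proof}

\begin{lemma}\label{lem:increment}
Let $Z=(z_1,\dots,z_N)$ be an exchangeable sequence of labelled points with $\KL(Z)<\infty$, no two of which conflict. Let $\Theta$ be a symmetric function of $Z$ taking finitely many values. Let $f_j$ be the conditional law of $z_{j+1}$ given $\Theta,z_1,\dots,z_j$, and put $h_j=\E\KL(f_j)$. Then
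\[
\sum_{j=0}^{N-1}h_j=\KL(Z)+\Ent(\Theta)\qquad\text{and}\qquad h_{j+1}-h_j\ge\E c(f_j).
\]
In particular $h_j\le(\KL(Z)+\Ent(\Theta))/(N-j)$.
\end{lemma}

\begin{proof}
The identity is the chain rule. Given $\Theta,z_1,\dots,z_j$, both $z_{j+1}$ and $z_{j+2}$ have law $f_j$. So $h_{j+1}-h_j$ is the expected relative entropy of their joint conditional law with respect to $f_j\otimes f_j$. The joint law is supported on a set of $(f_j\otimes f_j)$-measure $1-c(f_j)$, so this relative entropy is at least $-\log(1-c(f_j))\ge c(f_j)$. The last assertion holds because the $h_j$ are nonnegative and nondecreasing.
\end{proof}

\begin{proof}[Proof of \eqref{eq:alpha}]
Let $k=\lceil(2+\eps)(\log D)/p\rceil$. Fix a rich $U$, and let $\pi$ be the probability that $k$ uniform points form an independent set in $\Gamma_U$. We claim that
\begin{equation}\label{eq:lowertail}
\pi\le\exp\big(-(1-o(1))pk^2/2\big).
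\end{equation}
We may assume $\pi\ge e^{-pk^2/2}$. Let $Z$ be the sequence of points conditioned on this event, so that $\KL(Z)=\log(1/\pi)$. Apply Lemma~\ref{lem:increment} with constant $\Theta$ and a single label, related to itself. For $j\le k-k/\lambda$ we have $h_j=O(\lambda^2)$. By Cauchy--Schwarz, $\Phi_b(g)\ge\|g\|_1^2$ for every $g$. So Lemma~\ref{lem:density} gives $h_{j+1}-h_j\ge(1-o(1))p$ for these $j$. Summing twice proves \eqref{eq:lowertail}.

Let $P$ be the vertex set of $G$. If $X\subseteq P$ is independent in $G$, then it is independent in $\Gamma_{P\setminus X}$. Indeed, otherwise take an adjacent pair $x,y\in X$ with $\R[x,y]$ minimal. This box contains no point of $X$, so $xy$ is an edge of $G$. Whp $P$ is rich, and then so is every $P\setminus X$. For each choice of $k$ indices, we expose the other points first and apply \eqref{eq:lowertail}. As $n/k\le D$, we obtain
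\[
\Pr[\alpha(G)\ge k]\le o(1)+\binom nke^{-(1-o(1))pk^2/2}\le o(1)+\big(eD\cdot D^{-1-\eps/2+o(1)}\big)^k=o(1).\qedhere
\]
\end{proof}

\section{Colouring almost all the points}\label{sec:almost}

From now on, $\eps<1/10$ is fixed and $1/\eps$ is an integer. The goal of this section is the following.

\begin{proposition}\label{prop:almost}
Let $U$ and $V$ be independent Poisson processes of intensities $n$ and $\rho$, where $n/\lambda^{30}\le\rho\le n$. The least number of points whose deletion from $V$ makes $\Gamma_U[V]$ colourable with $\lfloor(1+2\eps)\chi_0\rho/n\rfloor$ colours has expectation $o(\rho)$.
\end{proposition}

By Lemma~\ref{lem:typical} we may fix a typical $U$. Write $\Gamma(y)$ for the neighbourhood of $y$ in $\Gamma_U$, and put
\[
q=\lfloor D^{1-\eps}\rfloor,\qquad k=\lfloor2(\log q)/p\rfloor,\qquad N=qk.
\]

\subsection{One colour class}
We first construct a random independent set that matches \eqref{eq:lowertail} and is evenly spread. We use a greedy process with martingale weights, an idea going back to Johansson (see~\cite{MR}, and also~\cite{Mar}).

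\begin{lemma}\label{lem:greedy}
There is a random sequence $X=(x_1,\dots,x_k)$, always forming an independent set in $\Gamma_U$, such that:
\begin{enumerate}
\item[(a)] $\KL(X)\le(1+o(1))pk^2/2$;
\item[(b)] each $x_j$ has density at most $1+o(1)$;
\item[(c)] each coarse box $Q$ always contains at most $(1+o(1))k\vol Q$ terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ and $I_0$ be as in Lemma~\ref{lem:typical}, so $2^{-m}=\Theta(\lambda^3/n)$. Start with $g_0=1_{I_0}$. Given $g_j$, sample $x_{j+1}$ with density $g_j/g_j(I)$, and for $y\in I_0$ set
\[
r_j(y)=\frac{g_j(\Gamma(y))}{g_j(I)},\qquad g_{j+1}(y)=g_j(y)\,\frac{1[x_{j+1}\notin\Gamma(y)]}{1-r_j(y)}.
\]
Outside $I_0$ the weights remain zero. We abort, freezing the weights, as soon as $|g_j(I)-\vol I_0|>1/\lambda$ or some dyadic box $Q$ of volume $2^{-m}$ has $g_j(Q)>(1+1/\lambda)2^{-m}$.

For each $y$, the sequence $g_j(y)$ is a martingale with values in $\{0\}\cup[1,\infty)$. Until we abort, $g_j(B_a(y))=O(\lambda^3/n)$ whenever $|a|=m$. Hence $r_j(y)=O(\lambda^3p)$, and so $g_j\le e^{O(\lambda^4)}$ for all $j\le k$.

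\begin{claim}\label{cl:mass}
Fix $z\in I$, a shape $b$ with $|b|=m$, and a measurable set $A\subseteq B_b(z)$. Then wvhp $g_j(A)\le\vol A+L^{-1/4}/n$ for all $j\le k$.
\end{claim}

\begin{proof}[Proof of claim]
Call a shape $a$ with $|a|=m$ \emph{near} if $\|a-b\|_\infty\le w$. Let $\Gamma'(y)$ be $\Gamma(y)$ with the boxes $B_a(y)$ for near $a$ removed, and let $r_j'(y)=g_j(\Gamma'(y))/g_j(I)$. Then $r_j\le r_j'+\beta$ for some $\beta=O(w^{d-1}\lambda^3/n)$, and $k\beta=O(\lambda^4L^{-1/2})$. Until we abort,
\[
g_{j+1}(A)\le(1+2\beta)(g_j(A)+\xi_j),\qquad\text{where}\quad\xi_j=\int_Ag_j(y)\,\frac{r_j'(y)-1[x_{j+1}\in\Gamma'(y)]}{1-r_j'(y)}\,dy.
\]
Given the past, $\xi_j$ has mean zero, and $|\xi_j|$ has mean $O(\lambda^3p)g_j(A)=O(\lambda^6p/n)$.

If $y\in I_0$ and $x\in\Gamma'(y)$, then $y\in B_a(x)$ for some $a$ with $|a|=m$ that is not near. For such $a$ we have $\vol(B_a(x)\cap B_b(z))\le2^{d-|a\vee b|}\le2^{d-m-w}$. Together with the bounds on $g_j$ and $r_j$, this gives $|\xi_j|\le2^{-w/2}/n$. So the total conditional variance is $O(\lambda^72^{-w/2}/n^2)$. By Freedman's inequality, wvhp all the sums $\sum_{i<j}(1+2\beta)^{-i}\xi_i$ are at most $1/(Ln)$. In that case $g_j(A)\le(1+2\beta)^k(\vol A+1/(Ln))$, which suffices since $\vol A=O(\lambda^3/n)$.
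\end{proof}

The martingale $g_j(I)$ has increments at most $n^{-1+o(1)}$ in absolute value. By Azuma's inequality and the claim, wvhp we never abort. Until we abort, each point falls in a given coarse box $Q$ with conditional probability at most $(1+o(1))\vol Q$. As $k\vol Q\ge2^w$, the bounds in (c) also hold wvhp. Let $X$ be the sequence conditioned on not aborting and on (c). Then (b) follows from $\E g_j(y)\le1$.

The density of $X$ is at most $(1+o(1))\prod_{j<k}g_j(x_{j+1})/g_j(I)$. Since $g_j\log g_j\ge0$, it follows that
\[
\KL(X)\le O(k)+(1+o(1))\sum_{j<k}\int_{I_0}\E[g_j(y)\log g_j(y)]\,dy,
\]
where the expectation refers to the unconditioned process. For fixed $y\in I_0$, partition $\Gamma(y)$ into $O(L^{d-1})$ sets to which Claim~\ref{cl:mass} applies. This shows that wvhp $r_j(y)\le(1+o(1))\vol\Gamma(y)+o(p)$ for all $j<k$. Using $\E g_j(y)=1$, we get
\[
\E[g_j(y)\log g_j(y)]\le j\big((1+o(1))\vol\Gamma(y)+o(p)\big)+n^{-\omega(1)}.
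\]
Now (a) follows from Lemma~\ref{lem:typical}(i), as $k=o(pk^2)$.
\end{proof}

\subsection{Forgetting the colours}
Take $q$ independent copies of $X$, and list their $N$ points in uniformly random order as $Y=(y_1,\dots,y_N)$. Let $\sigma_i\in\{1,\dots,q\}$ record which copy $y_i$ came from. The next lemma plays the role of a second moment estimate.

\begin{lemma}\label{lem:planted}
We have $\KL(Y)=o(N\lambda)$.
\end{lemma}

\begin{proof}
The word $\sigma$ is uniform among balanced words, so $\KL(\sigma)\le q\log(N+1)$. By convexity and Lemma~\ref{lem:greedy}(a),
\[
\KL(Y,\sigma)\le\KL(\sigma)+q\KL(X)\le(1+o(1))N\log q.
\]
Let $\sigma'$ be a conditionally independent copy of $\sigma$ given $Y$, and let $Z$ be the sequence of labelled points $z_i=(y_i,(\sigma_i,\sigma_i'))$. By the chain rule, $\KL(Z)=2\KL(Y,\sigma)-\KL(Y)$. In particular $\KL(Z)=O(N\lambda)$, and it suffices to prove
\begin{equation}\label{eq:replica}
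\KL(Z)\ge(2-o(1))N\log q.
\end{equation}

Let two labels be related if they agree in at least one entry. Then $Z$ is exchangeable and has no conflicts, since $(Y,\sigma')$ has the same law as $(Y,\sigma)$. For $Q$ of shape $b\in\mc B$, let $\theta_b(Q,c,c')$ be the fraction of indices $i$ with $y_i\in Q$ and $(\sigma_i,\sigma_i')=(c,c')$. A star in place of an argument denotes summation over it. By Lemma~\ref{lem:greedy}(c),
\begin{equation}\label{eq:marginals}
\theta_b(Q,c,*),\ \theta_b(Q,*,c')\le(1+o(1))2^{-|b|}/q.
\end{equation}
Apply Lemma~\ref{lem:increment} with $\Theta=(\theta_b)_{b\in\mc B}$. There are at most $2^{-w}N$ triples $(Q,c,c')$ in total, so $\Ent(\Theta)=o(N)$. We measure the agreement between $\sigma$ and $\sigma'$ by
\[
\gamma_b=\sum_{Q,c}\max_{c'}\theta_b(Q,c,c')\in[0,1],\qquad\gamma=\E\avg_b\gamma_b.
\]

Under $\theta_b$, one can guess $c'$ from $(Q,c)$ with success probability $\gamma_b$. By Fano's inequality, the conditional entropy of $c'$ given $(Q,c)$ is at most $\log2+(1-\gamma_b)\log q$. The distribution $f_0$ projects to $\theta_b$ for every $b$, so data processing gives
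\begin{equation}\label{eq:h0}
h_0\ge\gamma\log q-\log2.
\end{equation}
On the other hand, by inclusion--exclusion, Cauchy--Schwarz and \eqref{eq:marginals},
\[
\Phi_b(\theta_b)=2^{|b|}\Big(\sum\theta_b(Q,c,*)^2+\sum\theta_b(Q,*,c')^2-\sum\theta_b(Q,c,c')^2\Big)\ge\frac{2-\gamma_b-o(1)}q.
\]

Let $j\le N-N/\lambda$, so that $h_j=O(\lambda^2)$. The projection of $f_j$ to the triples $(Q,c,c')$ with $Q$ of shape $b$ is the empirical distribution of the last $N-j$ terms. Given $\Theta$, these are a sample without replacement from $\theta_b$. By Cauchy--Schwarz, their expected $1$-norm distance from $\theta_b$ is at most $(2^{-w}N/(N-j))^{1/2}=o(1)$.

Take $f_j^b$ from Lemma~\ref{lem:density}, and let $g_b$ be the pointwise minimum of $\theta_b$ and the projection of $f_j^b$. Then $\E\avg_b\|\theta_b-g_b\|_1=o(1)$. By \eqref{eq:marginals},
\[
\Phi_b(f_j^b)\ge\Phi_b(g_b)\ge\Phi_b(\theta_b)-\frac5q\|\theta_b-g_b\|_1.
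\]
Lemmas~\ref{lem:density} and~\ref{lem:increment} now give $h_{j+1}-h_j\ge(2-\gamma-o(1))p/q$. Combining this with \eqref{eq:h0},
\[
\KL(Z)\ge\gamma N\log q+(2-\gamma-o(1))\frac{pN^2}{2q}-O(N).
\]
Since $pN/(2q)=pk/2\sim\log q$, the terms involving $\gamma$ cancel, and \eqref{eq:replica} follows.
\end{proof}

\subsection{Superposing independent copies}
We finish with a sequential coupling of the kind used by Marton~\cite{Marton}.

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
Take $M=\lceil\rho/N\rceil=D^{\eps+o(1)}$ independent copies of $Y$. Their union has $MN\sim\rho$ points. It can be coloured with $Mq$ colours, and $Mq\sim\rho/k\sim\chi_0\rho/((1-\eps)n)$. So it suffices to couple this union with $MN$ independent uniform points so that the expected number of disagreements is $o(MN)$.

Reveal the points in $N$ rounds. In round $i$, reveal the $i$-th terms of the $M$ copies, together with the names of the copies, in a fresh uniformly random order. Let $\varphi_i$ be the conditional density of $y_i$ given $y_1,\dots,y_{i-1}$. Then $\sum_i\E\KL(\varphi_i)=\KL(Y)$, and $\|\E\varphi_i-1\|_1=o(1)$ by Lemma~\ref{lem:greedy}(b).

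When $r$ copies remain in round $i$, the next point has conditional density $\bar\varphi$, the average of the functions $\varphi_i$ of the remaining copies. The order is independent of the copies, so $\bar\varphi$ is distributed as the average of $r$ independent copies of $\varphi_i$. Split $\varphi_i$ into the parts where it is at most $\sqrt M$ and greater than $\sqrt M$. The square of the first part has integral at most $\sqrt M$, and the second part has integral at most $(\KL(\varphi_i)+1)/\log\sqrt M$. Hence
\[
\E\|\bar\varphi-1\|_1\le\bigg(\frac{\sqrt M}r\bigg)^{1/2}+\frac{4(\E\KL(\varphi_i)+1)}{\log M}+o(1).
\]
The average of the right-hand side over $i\le N$ and $r\le M$ is $o(1)$, by Lemma~\ref{lem:planted} and $\log M=\Theta(\lambda)$. At each step, couple the next point maximally with a uniform point, conditionally on the entire past. The uniform points are then independent, and this coupling is as required.
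\end{proof}

\section{Reducing the uncoloured fraction}\label{sec:boost}

Let $\tau=\exp(-\lambda^{20})$. We now improve the fraction $o(1)$ in Proposition~\ref{prop:almost} to $\tau$, after setting aside a set of small maximum degree.

\begin{proposition}\label{prop:boost}
Let $U$ and $W$ be independent Poisson processes of intensities $n$ and $\eps n$, and let $G$ be the graph of $U\cup W$. One can choose disjoint sets $W_1,W_2\subseteq W$ and a proper colouring of $G[W_1]$ with at most $(1+2\eps)\eps\chi_0$ colours such that:
\begin{enumerate}
\item[(a)] each point of $W_1\cup W_2$ has at most $\eps^2D$ neighbours in $W_2$, and at most $D/\lambda^{20}$ neighbours of any one colour;
\item[(b)] $\E|W\setminus(W_1\cup W_2)|\le\tau n$.
\end{enumerate}
\end{proposition}

Put $M=\lceil\lambda^{21}\rceil$, $\rho=\eps n/M$ and $q_*=\lfloor(1+2\eps)\eps\chi_0/M\rfloor$. Let $V$ be a Poisson process of intensity $\rho$. For fixed $U$, a \emph{rule} is a possibly randomised choice of a set $R\subseteq V$ with $\chi(\Gamma_U[V\setminus R])\le q_*$. Its \emph{profile} is the function $\pi:I\to[0,1]$ with $\E|R\cap A|=\rho\,\pi(A)$ for all measurable $A$. We will split $W$ into $M$ parts and apply one rule to each of them. The profile must therefore be small nearly everywhere, and not just on average.

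\begin{lemma}\label{lem:rule}
There is $\delta=o(1)$ such that wvhp $U$ admits a rule with
\[
\sum_{Q\text{ coarse}}\max\{\pi(Q)-\delta\vol Q,\,0\}\le\tau^2.
\]
\end{lemma}

\begin{proof}
We first find a rule whose profile is uniformly small after averaging over $U$. Translate $U$ and $V$ by the same uniformly random vector modulo $1$. Take a smallest deletion set and a colouring for the translated configuration, and translate back. The translated configuration is independent of the vector, so by Proposition~\ref{prop:almost} the deleted points have constant intensity $o(\rho)$.

The translation cuts $I$ into $2^d$ boxes, and the colouring is proper inside each of them. Permute the colours independently at random in each box, and also delete both ends of every monochromatic edge. Two points $x,y$ lie in different boxes with probability at most $\|x-y\|_1$. So the extra deletions have intensity at $y$ at most
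\[
\frac{\rho^2}{q_*}\int_I\|x-y\|_1\,e^{-n\vol\R[x,y]}\,dx=O\left(\frac{\rho^2L^{d-2}}{q_*n}\right)=O(\rho\lambda/L).
\]
Thus this rule has $\E_U\pi\le\delta$ almost everywhere, for some $\delta=o(1)$.

Let $\mc Q$ be the set of coarse boxes. For $c\in[0,1]^{\mc Q}$, let $F_c(U)$ be the minimum of $\sum_Qc_Q\pi(Q)$ over all rules. We have shown that $\E F_c\le\delta\sum_Qc_Q\vol Q$. Adding a point $u$ to $U$ affects only edges of $\Gamma_U$ inside $\Lambda(u)$, and a rule can delete all of $V\cap\Lambda(u)$. So this changes $F_c$ by at most $|\mc B|\vol\Lambda(u)\le L^{O(1)}/n$. By a Chernoff bound for $|U|$, and the bounded differences inequality given $|U|$,
\[
\Pr[F_c>\E F_c+\tau^2/4]\le\exp(-\tau^4n/L^{O(1)}).
\]
Since $|\mc Q|\le2^{-w}n$, we can take a union bound over all $c$ whose entries are multiples of $1/n$. Rounding $c$ to such a vector changes $F_c$ by at most $|\mc B|/n$. So wvhp
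\[
\max_{c\in[0,1]^{\mc Q}}\ \min_{\text{rules}}\ \sum_Qc_Q(\pi(Q)-\delta\vol Q)\le\tau^2/2.
\]
Rules can be mixed, so the vectors $(\pi(Q))_{Q\in\mc Q}$ form a bounded convex set. The lemma follows by applying the minimax theorem to its closure.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boost}]
We may assume that $U$ admits a rule as in Lemma~\ref{lem:rule} and meets every open box of volume at least $L^2/n$, so that $G[W]\subseteq\Gamma_U$. Otherwise we take $W_1=W_2=\emptyset$, at negligible expected cost.

By Lemma~\ref{lem:degree}, there is a constant $s=s(\eps,d)$ such that a fixed point, except with probability $e^{-\Omega(D)}$, has $O(D)$ neighbours, at most $\eps^2D/4$ of which have types with $|a|<L-s$. Its other neighbours lie in $\Lambda_s(x)=\bigcup_{|a|=L-s}B_a(x)$, where $x$ is the point.

\begin{claim}\label{cl:bad}
The set $A=\{x\in I:\pi(\Lambda_s(x))>\eps^2p/4\}$ has volume less than $\tau$.
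\end{claim}

\begin{proof}[Proof of claim]
Otherwise $f=1_A/\vol A$ satisfies $f\le1/\tau$ and $\KL(f)\le\lambda^{20}$. For $|a|=L-s$, let $\pi_a(x)$ be $2^{|a|}$ times the integral of $\pi$ over the at most $3^d$ dyadic boxes of shape $a$ that equal or touch the one containing $x$. Then $\pi_a\le3^d$ and $\pi(\Lambda_s(x))\le2^{s-L}\sum_a\pi_a(x)$.

All but $o(D)$ of these shapes have the form $a=b+w\one-se_1$ with $b\in\mc B$. For such $a$ we have $T_{b+2w\one}\pi_a=\pi_a$ and $T_b\pi_a\le3^dT_b\pi+o(1)$. Also $\int f\,T_b\pi\le\delta+\tau$ by Lemma~\ref{lem:rule}. Therefore
\[
\int f\pi_a\le3^d\|T_{b+2w\one}f-T_bf\|_1+\int f\,T_b\pi_a\le3^d\|T_{b+2w\one}f-T_bf\|_1+o(1).
\]
Summing over $a$ and using Lemma~\ref{lem:smooth}, we get $\int f(x)\pi(\Lambda_s(x))\,dx=o(p)$. This contradicts the definition of $A$.
\end{proof}

Split $W$ at random into $V_1,\dots,V_M$, and apply the rule independently to each part. This gives sets $R_i\subseteq V_i$ and colourings of the $V_i\setminus R_i$, for which we use disjoint palettes. Let $R=\bigcup_iR_i$.

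Consider a point $x$ added to $V_j$, as in the Mecke formula. Except with probability $e^{-\Omega(D/M)}$, the degree bounds above hold, and each $V_i$ contains $O(D/M)$ neighbours of $x$ and $O(D/M)$ points of $\Lambda_s(x)$. Given $U$, the variables $|R_i\cap\Lambda_s(x)|$ with $i\ne j$ are independent. If $x\notin A$, their means sum to at most $\eps^2D/4$. Truncating them at $O(D/M)$ and using Hoeffding's inequality, we see that their sum is at most $\eps^2D/2$, with a further failure probability $e^{-\Omega(M)}$.

So, unless $x\in A$ or an event of probability $o(\tau)$ occurs, $x$ has at most $\eps^2D$ neighbours in $R$ and at most $D/\lambda^{20}$ neighbours of each colour. By Claim~\ref{cl:bad}, the expected number of points violating these bounds is at most $(1+o(1))\tau\eps n$. Remove these points from $W\setminus R$ and from $R$ to obtain $W_1$ and $W_2$.
\end{proof}

\section{A sharp upper bound on the chromatic number}\label{sec:all}

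In this section we prove \eqref{eq:chi}. Let $P$ be the vertex set of $G$, and assign its points independently and uniformly to $1+1/\eps$ \emph{groups}. Each group will have its own palette. Apart from Lemma~\ref{lem:list}, every property of $P$ that we need is verified with probability $1-O(1/n)$ for a Poisson process of intensity $n$. We assume that every edge has an edge type.

Recall that $t=2\lfloor L/\lambda^3\rfloor$, and put $\eta=2^{-\lambda^5}$. A dyadic box is \emph{large} if its volume is at least $2^{t-L}$. A set $S\subseteq P$ is \emph{thin} if $|S\cap Q|\le3L\eta n\vol Q$ for every large box $Q$.

\subsection{Thin sets}

\begin{lemma}\label{lem:thin}
Whp every thin set $S$ of regular points has $\chi(G[S])\le D/\lambda^2+1$.
\end{lemma}

\begin{proof}
Subsets of thin sets are thin, so it suffices to rule out that $G[S]$ has minimum degree at least $D/\lambda^2$. Suppose it does, and let $s=|S|$. Sort the neighbours $y\in S$ of each $x\in S$ by $a_1(x,y)$. Since $\Delta=o(D/\lambda^2)$, any value in the first quarter and any value in the last quarter differ by at least $t$.

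Select each point of $S$ independently with probability $\lambda^4/L$. A given quarter is missed with probability at most $1/L$. Add to the selection every $x$ whose first or last quarter is missed. For some outcome we obtain $S_0\subseteq S$ with $|S_0|\le2\lambda^4s/L$ such that $S\setminus S_0$ is contained in
\[
Z(S_0)=\bigcup B_a(y)\cap B_{a'}(y').
\]
Here the union is over $y,y'\in S_0$ and over edge types $a,a'$ with $a_1'\ge a_1+t$.

Fix $y,a,a'$. Each intersection has volume at most $2^{d-|a\vee a'|}$. It is empty unless $y'$ lies in one of $O(1)$ dyadic boxes of shape $a\wedge a'$. By thinness, there are $O(L\eta n)\max\{2^{-|a\wedge a'|},2^{t-L}\}$ such points $y'$. Since $|a\wedge a'|+|a\vee a'|=|a|+|a'|$ and $|a\vee a'|\ge|a|+t$, it follows that $\vol Z(S_0)\le L^{O(1)}\eta s/n$.

For given sizes $s_0\le2\lambda^4s/L$ and $s$, the expected number of pairs $S_0\subseteq S$ with this volume bound and with $S\setminus S_0\subseteq Z(S_0)$ is at most
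\[
n^{s_0}\frac{(L^{O(1)}\eta s)^{s-s_0}}{(s-s_0)!}\le e^{O(\lambda^4s)}\big(L^{O(1)}\eta\big)^{s/2}=e^{-\Omega(\lambda^5s)}.
\]
The sum over $s_0$ and $s\ge D/\lambda^2$ is $n^{-\omega(1)}$.
\end{proof}

To show that the sets we leave uncoloured are thin, we use a crude bound on the number of edges between unions of boxes.

\begin{lemma}\label{lem:mixing}
Whp the following holds for every edge type $a$ and all nonempty families $\mc S,\mc H$ of large boxes, with unions $S,H$. The number of edges of type $a$ that join a regular point in $S$ to a regular point in $H$ is at most
\[
L^{O(1)}\left(n^2\int_S\vol(H\cap B_a(y))\,dy+|\mc S|+|\mc H|\right).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the first term in the brackets, and let $f=|\mc S|+|\mc H|$. The probability that there are $j=\lceil8\mu+L^2f\rceil$ disjoint pairs of type $a$ between $P\cap S$ and $P\cap H$ is at most $\mu^j/j!\le e^{-j}$. There are $n^{O(f)}$ choices of $a,\mc S,\mc H$ with a given $f$, so wvhp this never happens. As regular points have degree $O(D)$, the number of edges is $O(Dj)$.
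\end{proof}

\subsection{Recolouring a box}
Fix a group, and let $W$ be the set of its regular points. Its palette consists of $q_1=\lceil(1+2\eps)\eps\chi_0\rceil$ \emph{main} colours and $q_2=\lceil3K\eps^2\chi_0\rceil$ \emph{spare} colours, where $K$ is from Lemma~\ref{lem:list}. For a large box $Q$ of shape $b$, a \emph{remote neighbour} of $Q$ is a point $y\in W$ adjacent to some $x\in W\cap Q$ with $a_i(x,y)\le b_i-t$ for some $i$. Remote neighbours lie outside $Q$.

\begin{lemma}\label{lem:recolour}
Whp the following holds for every large box $Q$. Any proper partial colouring of $G[W]$ from this palette in which all remote neighbours of $Q$ are uncoloured can be changed inside $Q$ so that it remains proper and at most $e^{-\lambda^{10}}n\vol Q$ points of $W\cap Q$ are uncoloured.
\end{lemma}

\begin{proof}
Let $Q$ have shape $b$, and cut it into $2^{t/2}$ slabs of shape $b'=b+(t/2)e_1$. Rescale each slab $Q'$ to the unit cube and apply Proposition~\ref{prop:boost} there, with the other groups as the environment. The role of $n$ is played by $n'=n\vol Q'/(1+\eps)\ge2^{t/2-1}$, and $\log\log n'\sim\lambda$. From the resulting sets $W_1,W_2$, discard the points that are within $2^{-b_i'-t}$ of the boundary of $Q'$ in some coordinate $i$.

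The numbers of points of the group lost in the different slabs are independent, with means at most $e^{-\lambda^{19}}n\vol Q'$. Wvhp each slab has at most $2n\vol Q'$ points. By truncation and Hoeffding's inequality, wvhp the total loss in $Q$ is at most $e^{-\lambda^{18}}n\vol Q$, for every large $Q$. Finally, discard the irregular points from $W_1$ and $W_2$. From now on $P$ is fixed.

Erase all colours in $Q$, and treat the slabs one at a time. Let $x\in W_1\cup W_2$ lie in the current slab $Q'$. Let $y\notin Q'$ be a coloured neighbour of $x$, and put $a=a(x,y)$. As $y$ is not remote, $a_i>b_i'-2t$ for all $i$. As $y\notin Q'$, we have $a_i<b_i'+t$ for some $i$. So $x$ has at most $3d\Delta$ coloured neighbours outside $Q'$.

Colour $W_1$ with the main colours as in Proposition~\ref{prop:boost}, after applying a uniformly random permutation $\psi$ to them. A point \emph{clashes} if it gets the colour of a neighbour outside $Q'$. This has probability at most $3d\Delta/q_1=o(1)$. The number of clashing neighbours of a point $x\in W_1\cup W_2$ therefore has mean $o(D)$. It has the form $\sum_cm_{c,\psi(c)}$, where $0\le m_{c,c'}\le D/\lambda^{19}$ by Proposition~\ref{prop:boost}(a). By Theorem~\ref{thm:perm}, it exceeds $\eps^2D$ with probability at most $e^{-\lambda^{18}}$. Choose $\psi$ so that this happens for at most an $e^{-\lambda^{18}}$ fraction of $W_1\cup W_2$, and leave those points uncoloured.

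The remaining points that clash or belong to $W_2$ induce a graph of maximum degree at most $2\eps^2D$. For each of them, at least $q_2-3d\Delta\ge2K\eps^2\chi_0$ spare colours are unused on its neighbours outside $Q'$. By Lemma~\ref{lem:list}, we can colour them properly from these lists. In total, at most $3e^{-\lambda^{18}}n\vol Q$ points of $W\cap Q$ stay uncoloured.
\end{proof}

\subsection{Completing the colouring}
The last step selects maximal dense boxes, as in a Calder\'on--Zygmund decomposition. The density threshold decreases as the box grows, and this forces the remote neighbours of the selected boxes to be spread out.

\begin{proof}[Proof of \eqref{eq:chi}]
Assume the conclusions of Lemmas~\ref{lem:list}, \ref{lem:irregular} and~\ref{lem:thin}--\ref{lem:recolour}. We show that $G[W]$ has a proper partial colouring with $q_1+q_2$ colours whose uncoloured set is thin. We maintain a proper partial colouring and sets $A,S\subseteq W$ such that $A\cup S$ contains all uncoloured points. Initially nothing is coloured, $A=W$ and $S=\emptyset$. Each round will halve $|A|$, while adding to $S$ at most $2\eta n\vol Q$ points of each large box $Q$.

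Call a large box $Q$ of shape $b$ \emph{heavy} if
\[
|A\cap Q|\ge\eta_b\,n\vol Q,\qquad\text{where }\eta_b=\eta\,2^{-\lambda^6(L-|b|)/t}\ge2^{-2\lambda^9}.
\]
Let $\mc H$ be the family of inclusion-maximal heavy boxes, and let $H_b$ be the union of those of shape $b$. Each point lies in at most $L^d$ large boxes, so
\begin{equation}\label{eq:heavy}
2^t|\mc H|\le\sum_{Q\in\mc H}n\vol Q\le2^{3\lambda^9}|A|.
\end{equation}
For each $Q\in\mc H$ in turn, uncolour its remote neighbours and apply Lemma~\ref{lem:recolour}. Let $F$ be the set of all these remote neighbours. Let $A'$ be the set of points that some application of the lemma leaves uncoloured inside its own box. By \eqref{eq:heavy}, $|A'|\le|A|/4$. Every uncoloured point now lies in $S\cup A'\cup F\cup(A\setminus\bigcup\mc H)$.

Call a large box $Q$ \emph{crowded} if $|F\cap Q|\ge\eta n\vol Q$, and let $F'$ be the set of points of $F$ in crowded boxes.

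\begin{claim}\label{cl:crowded}
We have $|F'|\le|A|/4$.
\end{claim}

\begin{proof}[Proof of claim]
Let $a$ be an edge type and $b$ the shape of a large box, with $a_i\le b_i-t$ for some $i$. Put $c=b-te_i$. If a dyadic box $Q$ of shape $c$ contains a member of $\mc H$ of shape $b$, then $Q$ is not heavy, by maximality. Hence $\eta_b\vol(H_b\cap Q)\le\eta_c\vol Q$ for every $Q$ of shape $c$, that is, $T_c1_{H_b}\le2^{-\lambda^6}$. Since $a\wedge b\le c$, we also have $T_a1_{H_b}=T_{a\wedge b}1_{H_b}\le2^{-\lambda^6}$. Thus
\[
\vol(H_b\cap B_a(y))\le3^d2^{-|a|}2^{-\lambda^6}\le L^{O(1)}2^{-\lambda^6}/n\qquad\text{for all }y.
\]
Let $\mc S$ be the family of crowded boxes of one fixed shape, and let $Z$ be its union. Summing Lemma~\ref{lem:mixing} over all $a,b$ as above gives
\[
|F\cap Z|\le L^{O(1)}\big(2^{-\lambda^6}n\vol Z+|\mc S|+|\mc H|\big).
\]
Here $|\mc S|\le2^{-t}n\vol Z$ and $n\vol Z\le|F\cap Z|/\eta$. So the first two terms contribute at most $|F\cap Z|/2$, and $|F\cap Z|\le L^{O(1)}|\mc H|$. Sum over the shapes of crowded boxes and use \eqref{eq:heavy}.
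\end{proof}

Add $A\setminus\bigcup\mc H$ and $F\setminus F'$ to $S$. Each of these two sets has fewer than $\eta n\vol Q$ points in every large box $Q$. Then replace $A$ by $A'\cup F'$, which has at most half the size by Claim~\ref{cl:crowded}. After $L+1$ rounds, $A$ is empty and $S$ is thin.

By Lemma~\ref{lem:thin}, $\chi(G[W])\le q_1+q_2+o(\chi_0)$, and this holds for each of the $1+1/\eps$ groups. By Lemmas~\ref{lem:irregular} and~\ref{lem:list}, the irregular points need at most $K\eps\chi_0$ further colours. Altogether,
\[
\chi(G)\le(1+1/\eps)\big(q_1+q_2+o(\chi_0)\big)+K\eps\chi_0=(1+O(\eps))\chi_0.
\]
This proves \eqref{eq:chi}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
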